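# Interior estimates and sharp asymptotics for the fractional mean curvature flow of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an interior gradient estimate, and interior estimates of all orders, for graphs moving by fractional mean curvature. It follows that every continuous entire graph, with no growth condition, has a global classical evolution. For uniformly continuous data, the rescaled flow converges if and only if the datum is a Lipschitz cone up to an error $o(|x|)$. The convergence is smooth, and we find the optimal exponential rate for errors $O(|x|^{1-\delta})$. We also show that every Lipschitz solution is asymptotically stable without rescaling.

## 1. Introduction

Fix $n\ge1$ and $s\in(0,1)$. Put $\sigma=1+s$ and $K(Z)=|Z|^{-n-\sigma}$ for $Z\in\mathbb R^{n+1}$. The fractional mean curvature of the subgraph $E$ of $u$ at $X=(x,u(x))$ is
$$
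H=\mathrm{PV}\!\int_{\mathbb R^{n+1}}(\chi_{E^c}-\chi_E)(Y)K(Y-X)\,dY=-2\,\mathrm{PV}\!\int_{\mathbb R^n}\Gamma\big(z,u(x+z)-u(x)\big)\,dz,
$$
where
$$
\Gamma(z,h)=|z|^{-n-s}G(h/|z|),\qquad G(q)=\int_0^q(1+p^2)^{-(n+\sigma)/2}\,dp .
$$
The flow is
$$
u_t=\mathcal Q[u]:=-WH,\qquad W=\sqrt{1+|Du|^2}. \tag{1}
$$
It is invariant under translations, under $u\mapsto-u$, and under the scaling $u_\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda^\sigma t)$. The rescaled flow is
$$
\tilde u(y,\tau)=e^{-\tau}u\big(e^\tau y,(e^{\sigma\tau}-1)/\sigma\big).
$$

We call $f$ *regular* if all the derivatives $D^kf$ and $\partial_tD^kf$ exist and are continuous. A *solution in $\Omega\times I$* is a Borel function on $\mathbb R^n\times I$ that is regular and satisfies (1) in $\Omega\times I$. Since $G$ is bounded, nothing more is needed outside $\Omega$. A *global solution with datum $u_0$* is a solution in $\mathbb R^n\times(0,\infty)$ that is continuous up to $t=0$, with $u(\cdot,0)=u_0$. A *cone* is a Lipschitz, positively $1$-homogeneous function. We write $Q_r=B_r\times(-r^\sigma,0]$. All constants may depend on $n$ and $s$.

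### Previous results

Cesaroni and Novaga [CN, Theorem 5.1] considered Lipschitz data satisfying
$$
|u_0(x)-\bar u_0(x)|\le A(1+|x|)^{1-\delta} \tag{2}
$$
for a cone $\bar u_0$ and some $\delta>0$. They showed that $\tilde u$ converges in $C^1_{\rm loc}$ to a self-expander, without a rate. They also proved unrescaled stability for hyperplanes and convex cones, and one-sided local stability for mean convex cones. They conjectured that $|H|\le Ct^{-s/\sigma}$ for the flow of every cone, and proved this for convex cones [CN, Remark 4.3].

The same paper states $C^{1,\alpha}$ regularity for Lipschitz data, and smoothness when the datum is a cone or has bounded curvature. Attiogbe, Fall and Weth [AFW] observed that the linearization of (1) is not covered by the linear theory invoked there. We do not use those regularity statements.

Short-time smooth solutions exist when $Du_0\in C^\gamma$ with $\gamma>s$ [AFW]. They also exist for periodic $C^{1,\beta}$ data, and are then global if the datum is close to a constant [MW]. Cameron [Ca] proved that a set at bounded distance from a Lipschitz subgraph becomes a Lipschitz subgraph after a waiting time.

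For stationary solutions, Cabré and Cozzi [CC] proved an interior gradient estimate with exponent $n+1+s$; see also [U]. To our knowledge, no interior gradient estimate was known for the flow. The corresponding theory for classical mean curvature flow is due to Ecker and Huisken [EH1, EH2]; see also Stavrou [St].

### New results

For a cone $\bar u_0$, let $\bar u$ be its evolution, which is unique by Theorem 3. Let $U=\bar u(\cdot,1/\sigma)$ be the associated expander.

**Theorem 1 (convergence to expanders).** *Let $u$ be any global solution with continuous datum $u_0$.*

*(a) If $u_0-\bar u_0=o(|x|)$ at infinity for a cone $\bar u_0$, then $\tilde u(\cdot,\tau)\to U$ in $C^\infty_{\rm loc}$.*

*(b) Conversely, if $u_0$ is uniformly continuous and $\tilde u(\cdot,\tau)$ converges pointwise, then $u_0-\bar u_0=o(|x|)$ for some cone $\bar u_0$.*

*(c) If (2) holds with $0<\delta\le1$, then*
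$$
|D^k(\tilde u(y,\tau)-U(y))|\le C_k\,e^{-\delta\tau}(1+|y|)^{1-\delta}\qquad(y\in\mathbb R^n,\ \tau\ge1)
$$
*for $k=0$, and for all $k\ge 0$ if $u_0$ is Lipschitz. The rate $e^{-\delta\tau}$ is optimal for every cone.*

The main ingredient is the following.

**Theorem 2 (interior estimates).**

*(a) Let $u$ be a solution in $B_{4R}\times(0,T]$ with $\operatorname{osc}_{B_{2R}}u(\cdot,t)\le M$ for all $t$. Then*
$$
\sup_{B_R}|Du(\cdot,T)|\le C\Big(1+\frac{R^\sigma}{T}\Big)\Big(1+\frac MR\Big)^{n+1+s}.
$$

*(b) Let $u$ be a solution in $Q_R$ with $\operatorname{osc}_{Q_R}u\le MR$. Then for all $k\ge0$,*
$$
R^{k}|D^{k+1}u|+R^{k+s}|D^ku_t|\le C(k,M)\quad\text{in }Q_{R/2}.
$$

**Theorem 3 (existence and smoothing).** *Every $u_0\in C(\mathbb R^n)$ has a global solution. If $u_0$ is uniformly continuous, the solution is unique, belongs to $C^\infty(\mathbb R^n\times(0,\infty))$, and is Lipschitz at each positive time. If $u_0$ is $L$-Lipschitz, then $|Du|\le L$ and*
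$$
|\partial_t^jD^ku|\le C(j,k,L)\,t^{\frac{1-k}{\sigma}-j}\qquad(j+k\ge1). \tag{3}
$$

In particular $|H|\le C(L)t^{-s/\sigma}$. This proves the conjecture of [CN], for all Lipschitz data. Classical solutions are viscosity solutions, so for uniformly continuous data our solution is the one studied in [CN]. We do not claim uniqueness for other data; our results apply to every solution.

**Theorem 4 (stability).** *Let $u,v$ be global solutions, with $u_0$ continuous and $v_0$ $L$-Lipschitz. Let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing.*

*(a) If $u_0-v_0\le\omega(|x|)$, then $u-v\le\omega(|x|+C(L)t^{1/\sigma})$. The same holds with $v-u$ in place of $u-v$.*

*(b) If $u_0$ is also $L$-Lipschitz and $|u_0-v_0|\le\omega(|x|)$, then*
$$
|D^k(u-v)|\le C(k,L)\,t^{-k/\sigma}\,\omega(|x|+t^{1/\sigma}).
$$

*(c) If $u_0-v_0\to0$ at infinity, then $t^{k/\sigma}\|D^k(u-v)(\cdot,t)\|_\infty\to0$ as $t\to\infty$, for all $k\ge0$.*

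Part (c) requires neither convexity nor homogeneity of $v_0$. Finally, we remove the Lipschitz hypothesis from the classification of shrinkers in [CN, Theorem 7.3]. This gives the fractional analogue of L. Wang's theorem [Wa].

**Corollary 5.** *If $V\in C^\infty(\mathbb R^n)$ and $(-t)^{1/\sigma}V(x/(-t)^{1/\sigma})$ solves (1) for $t<0$, then $V$ is linear.*

### Method

The linearization of (1) contains drift terms of the size of the curvature, which is not bounded a priori. We absorb them into the dissipation term in the equation for $W$, using an inequality valid on every smooth hypersurface (Lemma 6).

Several other ideas are borrowed. Applying the maximum principle to a cutoff times $W$ goes back to Korevaar [Ko] and [EH2]. Equations for the normal appear in [SV, CC]. Section 4 adapts Silvestre's barrier argument [Si]. Section 5 uses the quasilinear form of [BFV, CN] and a frequency-localized maximum principle as in [WZ]. The only result about (1) that our proofs quote is the short-time existence theorem of [MW].

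## 2. A geometric inequality

Balls in $\mathbb R^{n+1}$ are written $\mathbf B_r$, surface measure is $\mu$, and $\nu$ is the outer unit normal. In graph coordinates, every singular integrand below is an odd homogeneous function plus a locally integrable one. Principal values may therefore be taken with either balls or vertical cylinders.

**Lemma 6.** *Let $E\subset\mathbb R^{n+1}$ be measurable, with boundary $\Sigma\ni0$ smooth in a neighbourhood of $\overline{\mathbf B}_\rho$. Put $e=\nu(0)$, $\Sigma_r=\Sigma\cap\mathbf B_r$ and*
$$
\mathcal E=\rho^\sigma\int_{\Sigma_\rho}(1-\nu\cdot e)K\,d\mu .
$$
*Then*
$$
\rho^{-n}\mu(\Sigma_\rho)+\rho^{s-1}\!\int_{\Sigma_\rho}|Z|^2K\,d\mu+\rho^s|H(0)|+\rho^s\Big|\mathrm{PV}\!\int_{\Sigma_\rho}ZK\,d\mu\Big|\le C(1+\mathcal E).
$$

*Proof.* By scaling, take $\rho=1$. For $r\le1$, the divergence theorem gives $|\int_{\Sigma_r}\nu\,d\mu|\le Cr^n$. Hence
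$$
\mu(\Sigma_r)=\int_{\Sigma_r}\nu\cdot e\,d\mu+\int_{\Sigma_r}(1-\nu\cdot e)\,d\mu\le Cr^n+\mathcal Er^{n+\sigma}.
$$
This bounds the first term. Summing over dyadic annuli bounds the second, because $s<1$.

Let $\Pi=\{Z\cdot e<0\}$ and $J=\int_{(E\triangle\Pi)\cap\mathbf B_1}K\,dZ$. The field $-ZK$ has divergence $sK$ and is tangent to $\partial\Pi$. Apply the divergence theorem to it on $E\setminus\Pi$ and on $\Pi\setminus E$, both intersected with $\mathbf B_1\setminus\mathbf B_\varepsilon$. The boundary terms are as follows.

* The flux through $\partial\mathbf B_1$ is nonpositive.
* The flux through $\partial\mathbf B_\varepsilon$ is $O(\varepsilon^{1-s})$, since $\partial\Pi$ is tangent to $\Sigma$ at $0$.
* On $\Sigma$, the flux density is $-(Z\cdot\nu)K$ where $Z\cdot e>0$, and $(Z\cdot\nu)K$ where $Z\cdot e<0$. In both cases it is at most $|Z||\nu-e|K$.

Since $|Z||\nu-e|\le\frac12|Z|^2+(1-\nu\cdot e)$, we obtain
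$$
sJ\le\int_{\Sigma_1}|Z||\nu-e|K\,d\mu\le C(1+\mathcal E).
$$
The half-space has zero curvature, so $|H(0)|\le2J+C$. This bounds the third term.

For the last term, write $Z_iK=Z_iK(1-\nu\cdot e)+Z_iK\,e\cdot\nu$. The first part contributes at most $\mathcal E$. For the second, apply the divergence theorem to the field $Z_iKe$ on $E$ and on $\Pi$, within $\mathbf B_1\setminus\mathbf B_\varepsilon$, and subtract. The flux through $\partial\Pi$ vanishes by oddness, and $|\operatorname{div}(Z_iKe)|\le CK$. So this part contributes at most $CJ+C+O(\varepsilon^{1-s})$. Let $\varepsilon\to0$. ∎

## 3. The gradient estimate

Let $u$ be a solution in $B_4\times I$. At a fixed time, write $X=(x,u(x))$, $Y=(y,u(y))$, $K=K(Y-X)$ and $K_1=\min\{1,K\}$. Put $\mathbf n=(-Du,1)=W\nu$. On the graph $\Sigma$ over $B_4$ we have $d\mu=W(y)\,dy$. Define
$$
\partial_t^\perp=\partial_t+\frac HW\,Du\cdot D,\qquad
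\mathcal Pw=\frac1W\,\partial_t^\perp w-2\,\mathrm{PV}\!\int_{\mathbb R^n}(w(y)-w(x))K\,dy .
$$
Fix cutoffs $\zeta\in C_c^\infty(B_4)$ and $\eta\in C_c^\infty(B_2)$ with values in $[0,1]$, such that $\zeta=1$ on $B_3$ and $\eta=1$ on $B_1$. Put $\varphi=\eta^2$.

Since $q^jG^{(m)}(q)$ is bounded for $j\le m$, we have
$$
\partial_h\Gamma(z,h)=K(z,h),\qquad|\nabla_{z,h}^k\Gamma(z,h)|\le C_k|z|^{-n-s-k}. \tag{4}
$$

**Lemma 7.** *In $B_2\times I$ we have $|\mathcal P(\zeta\mathbf n)|\le C$, with $C=C(n,s)$.*

*Proof.* The last component is $\mathcal P\zeta=2\int(1-\zeta)K\,dy=O(1)$. For the others, write
$$
-\tfrac12H=\mathrm{PV}\!\int\zeta(x+z)\,\Gamma(z,u(x+z)-u(x))\,dz+\int(1-\zeta(y))\,\Gamma(y-x,u(y)-u(x))\,dy .
$$
We differentiate in $x_i$; in the first integral this is justified by symmetrizing in $z$. By (4), the terms containing $\partial_i\zeta$ or $\partial_{z_i}\Gamma$ are bounded. Thus
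$$
-\tfrac12\partial_iH=\mathrm{PV}\!\int\big(\zeta(y)\partial_iu(y)-\partial_iu(x)\big)K\,dy+O(1).
$$
Differentiating (1) gives $\partial_t^\perp\partial_iu=-W\partial_iH$. Hence $\mathcal P(\zeta\partial_iu)=O(1)$. ∎

**Lemma 8.** *There is $C_0=C_0(n,s)$ such that, wherever $\eta>0$,*
$$
\mathcal P(W\varphi)+2\int W\varphi\,K_1\,dy\le C_0\,\eta^{1-s}.
$$

*Proof.* Fix the point $x$, and write $e=\nu(x)$ and $\eta=\eta(x)$. Since $W=|\mathbf n|$, we have $\partial_t^\perp W=e\cdot\partial_t^\perp\mathbf n$. By Lemma 7,
$$
W^{-1}\partial_t^\perp W=2\,\mathrm{PV}\!\int\big(\zeta(y)\,e\cdot\mathbf n(y)-W(x)\big)K\,dy+O(1).
$$
Also $|\partial_t^\perp\varphi|\le C\eta|H|$. Therefore
$$
\mathcal P(W\varphi)\le C\eta|H|+C\eta^2-2\,\mathrm{PV}\!\int_\Sigma\big(\varphi(y)-\eta^2\zeta(y)\,e\cdot\nu(y)\big)K\,d\mu. \tag{5}
$$
Add $2\int_\Sigma\varphi K_1\,d\mu$ to both sides. We split the integrals using $\mathbf B=\mathbf B_\rho(X)$, where $\rho=\theta\eta$ and $\theta\in(0,\frac12)$ will be chosen below. Let $\mathcal E$ be as in Lemma 6 for this ball.

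Outside $\mathbf B$, the terms containing $\varphi(y)$ have nonpositive sum, because $K_1\le K$. The divergence theorem for the field $\zeta Ke$ on $E\setminus\mathbf B$ gives
$$
\Big|\int_{\Sigma\setminus\mathbf B}\zeta K\,e\cdot\nu\,d\mu\Big|\le C\rho^{-\sigma}.
$$
So the exterior contributes at most $C\eta^2\rho^{-\sigma}$.

Inside $\mathbf B$ we have $\zeta=1$, $\varphi(y)\le C\eta^2$, and
$$
\varphi(y)-\eta^2e\cdot\nu=\eta^2(1-e\cdot\nu)+D\varphi(x)\cdot(y-x)+O(|Y-X|^2).
$$
By Lemma 6, the interior terms together with $C\eta|H|$ contribute at most
$$
-2\eta^2\rho^{-\sigma}\mathcal E+C(1+\mathcal E)\big(\eta\rho^{-s}+\rho^{1-s}+\eta^2\rho^n\big).
$$
Since $\rho=\theta\eta\le\theta$, the total is at most
$$
\eta^2\rho^{-\sigma}\big[C-2\mathcal E+C\theta(1+\mathcal E)\big],
$$
with $C$ independent of $\theta$. Choose $\theta$ with $C\theta\le1$. The total is then at most $C\eta^{2-\sigma}=C\eta^{1-s}$. ∎

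**The touching inequality.** Let $w$ be bounded and positive on $\mathbb R^n\times[t_0,t_1]$, and regular in $B_2\times[t_0,t_1]$. Let $m\ge0$ be a $C^1$ function of $t$ with $m(t_0)=0$.

Suppose that $h=w-mW\varphi$ does not stay positive. Then it has a first zero, at a time after $t_0$ and at a point where $\eta>0$. There $Dh=0$ and $h_t\le0$, so
$$
\mathcal Ph\le-2\int hK\,dy\le-\int hK_1\,dy.
$$
Now $\mathcal Ph=\mathcal Pw-m'\eta^2-m\mathcal P(W\varphi)$. By Lemma 8, at that point,
$$
\mathcal Pw+\int wK_1\,dy\le m'\eta^2+m\Big(C_0\eta^{1-s}-\int W\varphi K_1\,dy\Big). \tag{6}
$$

*Proof of Theorem 2(a).* By scaling, take $R=1$. For $x\in B_2$,
$$
\int K_1\,dy\ge\kappa:=|B_1|(3+M)^{-n-\sigma}.
$$
Take $w=1$, $t_0=T-\min\{T/2,1\}$ and $m(t)=\kappa(t-t_0)/(2+C_0)$. At a first zero, (6) would give $\kappa\le m'+C_0m<\kappa$. Hence $m(T)W<1$ on $B_1$ at time $T$, which is the claim. ∎

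## 4. Hölder continuity of the gradient

In this section $u$ is a solution in $Q_4$ with $|Du|\le L$ there, and constants depend on $L$.

**Lemma 9.** *Let $w$ be a bounded Borel function on $\mathbb R^n\times[-2,0]$, regular and nonnegative in $B_4\times[-2,0]$. Suppose that, for a constant $f>0$ and all $t\in[-2,0]$,*
$$
\mathcal Pw\ge-f\ \text{ in }B_2,\qquad\int_{|y|\ge4}w_-(y,t)\,|y|^{-n-\sigma}dy\le f .
$$
*Then $\inf_{Q_1}w\ge c_1\int_{-2}^{-1}\int_{B_1}w\,dy\,dt-C_1f$.*

*Proof.* For $C$ large, $\hat w=w_++Cf(t+3)$ is positive and satisfies $\mathcal P\hat w>0$ in $B_2$. For $x\in B_2$ and $y\in B_1$ we have $K_1\ge\kappa$, with $\kappa=\kappa(L)>0$. By Young's inequality,
$$
C_0\eta^{1-s}-\int W\varphi K_1\,dy\le C_0\eta^{1-s}-\kappa|B_1|\le C_2\eta^2 .
$$
Let $m$ solve $m'+C_2m=\kappa\int_{B_1}w\,dy$ with $m(-2)=0$. At a first zero of $\hat w-mW\varphi$, (6) would give
$$
\kappa\int_{B_1}w\,dy<(m'+C_2m)\eta^2\le\kappa\int_{B_1}w\,dy .
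$$
So there is no such zero. In $Q_1$ we get $\hat w\ge m\ge\kappa e^{-2C_2}\int_{-2}^{-1}\int_{B_1}w$. ∎

**Proposition 10.** *There is $\alpha=\alpha(L)\in(0,1)$ such that $\operatorname{osc}_{Q_r}\partial_iu\le Cr^\alpha$ for $0<r\le1$ and all $i$.*

*Proof.* Put $c_2=c_1|B_1|/4$ and $f=c_2/C_1$. Choose $\alpha$ so small that
$$
1-c_2\le4^{-\alpha},\qquad\int_{|y|\ge4}(|y|^\alpha-4^{-\alpha})|y|^{-n-\sigma}dy\le f .
$$
By Lemma 7, a fixed small multiple $w$ of $\zeta\partial_iu$ has global oscillation at most $1$ and satisfies $|\mathcal Pw|\le f$ in $B_2$. We prove by induction that
$$
\operatorname{osc}_{Q_{4^{1-k}}}w\le4^{-k\alpha}\qquad(k\ge0).
$$
The case $k=0$ is clear. Assume the bound up to $k$, and set
$$
w_k(x,t)=4^{k\alpha}\Big(w(4^{-k}x,4^{-k\sigma}t)-\inf_{Q_{4^{1-k}}}w\Big).
$$
Then $0\le w_k\le1$ in $Q_4$. For the operator associated with the rescaled solution, $|\mathcal Pw_k|\le4^{k(\alpha-\sigma)}f\le f$ in $B_2$. For $|y|\ge4$ and $t\in[-2,0]$, the earlier steps and the global bound show that $w_k(y,t)$ differs by at most $|y|^\alpha$ from every value of $w_k$ on $Q_4$.

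If $\sup_{Q_4}w_k\le4^{-\alpha}$, the next step already holds. Otherwise, both $w_k$ and $1-w_k$ are at least $4^{-\alpha}-|y|^\alpha$ for $|y|\ge4$, so Lemma 9 applies to both. One of them has integral at least $|B_1|/2$ over $B_1\times[-2,-1]$, and is therefore at least $c_2$ in $Q_1$. Hence $\operatorname{osc}_{Q_1}w_k\le1-c_2\le4^{-\alpha}$. ∎

## 5. Higher derivatives

Write $\delta_z^2v(x)=v(x+z)+v(x-z)-2v(x)$, and
$$
\mathcal I_av=\int a(x,z,t)\,\frac{\delta_z^2v(x)}{|z|^{n+\sigma}}\,dz,\qquad\|v\|_{\beta;r}=\sup_{-r^\sigma<t\le0}\|v(\cdot,t)\|_{C^\beta(B_r)} .
$$
Linear estimates of the following kind are known (compare [MP]). We prove the local form that we need.

**Lemma 11.** *Let $\beta>1$ with $\beta,\beta+s\notin\mathbb N$, and let $r,\varepsilon>0$. Suppose that $a\ge0$, that $a=0$ for $|z|>\varepsilon$, that $a\ge\Lambda^{-1}$ for $|z|\le\varepsilon/2$, and that $\|a(\cdot,z,\cdot)\|_{\beta-1;r+4\varepsilon}\le\Lambda$ for all $z$. Then every $v$ regular in $Q_{r+5\varepsilon}$ satisfies*
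$$
\|v\|_{\beta+s;r}\le C(\beta,r,\varepsilon,\Lambda)\big(\|v\|_{\beta;r+5\varepsilon}+\|v_t-\mathcal I_av\|_{\beta-1;r+4\varepsilon}\big).
$$

*Proof.* Let $N$ be the sum of norms on the right. Write $\beta=k+1+\gamma$ with $k\ge0$ an integer and $\gamma\in(0,1)$.

*Localization.* Let $g=\psi\,\partial^kv$, where $\partial^k$ is a spatial derivative of order $k$, and $\psi$ is a smooth cutoff equal to $1$ on $Q_r$ and to $0$ outside $Q_{r+\varepsilon}$. Extend $a$ from $x\in\overline B_{r+3\varepsilon}$ to $\mathbb R^n$ by nearest-point projection. Then $F=g_t-\mathcal I_ag$ vanishes for $x\notin B_{r+2\varepsilon}$.

We claim that $\sup_t\|F\|_{C^\gamma}\le CN$. Commuting $\partial^k$ with $\mathcal I_a$ produces terms $\mathcal I_{\partial^ia}\partial^{k-i}v$ with $i\ge1$. These are controlled because $\|\delta_z^2\partial^{k-i}v\|_{C^\gamma}\le CN|z|^2$. Commuting with $\psi$ produces, for $h=\partial^kv$, the term $\psi_th$ and the integrand
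$$
\delta_z^2(\psi h)-\psi\,\delta_z^2h=h\,\delta_z^2\psi+\sum_\pm\big(\psi(x\pm z)-\psi(x)\big)\big(h(x\pm z)-h(x)\big).
$$
Its $C^\gamma$ norm is also at most $CN|z|^2$. This proves the claim.

*Frequency estimate.* Let $\Delta_j$ be the Littlewood–Paley projection to $2^{j-1}\le|\xi|\le2^{j+1}$, with kernel $\phi_j$. Fix an even Schwartz function $\varrho\ge0$ with integral $1$ and Fourier support in $B_{1/4}$. Put $\varrho_j=2^{jn}\varrho(2^j\cdot)$. Then $\varrho_j*\Delta_jg=0$ and $2^{j\sigma}\varrho_j(z)\le C|z|^{-n-\sigma}$.

Suppose $S_j=\sup_{x,t}|\Delta_jg|>0$. For one choice of sign, $p=\pm\Delta_jg$ attains the value $S_j$. At that point,
$$
p_t\ge0,\qquad-4S_j\le\delta_z^2p\le0,\qquad\int\delta_z^2p\;\varrho_j(z)\,dz=-2S_j .
$$
Hence, for $j\ge j_0(\varepsilon)$,
$$
p_t-\mathcal I_ap\ge c\,2^{j\sigma}\Big(2S_j-4S_j\int_{|z|>\varepsilon/2}\varrho_j\Big)\ge c\,2^{j\sigma}S_j .
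$$
On the other hand, $p_t-\mathcal I_ap=\pm(\Delta_jF+[\Delta_j,\mathcal I_a]g)$, where
$$
[\Delta_j,\mathcal I_a]g(x)=\iint\phi_j(x-y)\big(a(y,z,t)-a(x,z,t)\big)\frac{\delta_z^2g(y)}{|z|^{n+\sigma}}\,dz\,dy .
$$
Fix $0<\gamma'<\min\{\gamma,1-s\}$. The commutator is bounded by $C2^{-j\gamma}\|g\|_{C^{\sigma+\gamma'}}$, and $|\Delta_jF|\le C2^{-j\gamma}N$. Low frequencies are controlled by $\|g\|_\infty\le CN$. The Littlewood–Paley characterization of Hölder spaces now gives
$$
\sup_t\|g\|_{C^{\sigma+\gamma}}\le CN+C\sup_t\|g\|_{C^{\sigma+\gamma'}} .
$$
The last term is absorbed by interpolation. ∎

Let $\chi\in C_c^\infty(B_\varepsilon)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $B_{\varepsilon/2}$. Put
$$
q_\pm=\pm\frac{u(x\pm z)-u(x)}{|z|}=\int_0^1Du(x\pm\theta z)\cdot\frac z{|z|}\,d\theta .
$$
Since $G$ is odd and $q_+-q_-=\delta_z^2u/|z|$, equation (1) reads
$$
u_t=\mathcal I_{a[u]}u+f[u], \tag{7}
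$$
where
$$
a[u]=\chi(z)W\int_0^1G'(\theta q_++(1-\theta)q_-)\,d\theta,\qquad f[u]=2W\int(1-\chi(y-x))\,\Gamma(y-x,u(y)-u(x))\,dy .
$$
By (4), $f[u]/W$ is a smooth function of $(x,u(x))$. Its derivatives in these two variables are bounded independently of the values $u(y)$.

*Proof of Theorem 2(b).* We may assume $R=1$ and $|u|\le M$. Part (a), applied on small cylinders, bounds $Du$ in $Q_{7/8}$. Proposition 10 then bounds $\|u\|_{1+\alpha;3/4}$. Decrease $\alpha$ so that no $\alpha+js$, $j\ge0$, is an integer.

If $\|u\|_{\beta;r+5\varepsilon}$ is bounded, then $a[u]$ satisfies the hypotheses of Lemma 11, and $\|f[u]\|_{\beta-1;r+4\varepsilon}$ is bounded. Hence $\|u\|_{\beta+s;r}$ is bounded. Finitely many such steps, on nested cylinders, bound any given spatial derivative in $Q_{5/8}$. The bounds for $D^ku_t$ follow from (7). ∎

## 6. Existence and comparison

**Lemma 12.** *There is $c_*=c_*(n,s)$ with the following property. If $u$ is a solution in $\mathbb R^n\times(0,T)$, continuous up to $t=0$, then*
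$$
\inf_{B_r(x)}u_0-r\le u(x,t)\le\sup_{B_r(x)}u_0+r,\qquad r=c_*t^{1/\sigma}.
$$

*Proof.* Let $h_1>0$ be the fractional mean curvature of the unit ball, and let $c_*=(2\sigma h_1)^{1/\sigma}$. Take $R>c_*t^{1/\sigma}$ and $z>\sup_{B_R(x)}u_0+R$. For $0\le t'\le t$, consider the closed ball with centre $(x,z)$ and radius $\rho(t')=(R^\sigma-2\sigma h_1t')^{1/\sigma}$.

Initially this ball lies strictly above the graph. At a first contact, the normal velocity of the graph would be at least $-\rho'=2h_1\rho^{-s}$. But the open ball would lie in $E^c$, so $-H\le h_1\rho^{-s}$ at the contact point. Thus there is no contact, and $u(x,t)<z$. Let $z$ and $R$ decrease to their lower bounds, and then apply the result to $-u$. ∎

### Existence

We use [MW, Theorem 1.1]. It states that a smooth periodic datum has a periodic solution on a maximal interval $[0,T^+)$, continuous up to $t=0$ and smooth for $t>0$. Moreover, if $T^+<\infty$, then $\|u(\cdot,t)\|_{C^{3/2}}\to\infty$ as $t\to T^+$. Lemma 12 and Theorem 2(b) exclude this, so $T^+=\infty$. By scaling, the period is arbitrary.

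Approximate $u_0\in C(\mathbb R^n)$ locally uniformly by smooth periodic functions, and let $u^j$ be their solutions. By Lemma 12 and Theorem 2(b), all $D^ku^j$ and $D^ku^j_t$ are locally bounded in $\mathbb R^n\times(0,\infty)$, uniformly in $j$. Along a subsequence, all $D^ku^j$ converge locally uniformly. By (7) and (4), so do all $D^ku^j_t$, and the limit $u$ solves (1). The bounds of Lemma 12 pass to the limit. Hence $u$ is continuous up to $t=0$, with datum $u_0$.

### Derivative bounds

Let $u$ be any global solution with $L$-Lipschitz datum. Lemma 12 gives
$$
|u(x,t)-u_0(x)|\le c_*(1+L)t^{1/\sigma}. \tag{8}
$$
Theorem 2(b) on $B_{t^{1/\sigma}}(x)\times(0,t]$ now gives (3) for $j\le1$.

If $u_0$ is only uniformly continuous, its oscillation on balls of any fixed radius is uniformly bounded. The same argument then bounds $D^{k+1}u$ and $D^ku_t$ on each slab $\mathbb R^n\times[t_1,t_2]$ with $t_1>0$.

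On such a slab, (7) holds with $\chi\equiv1$ and $f=0$. Suppose that $\partial_t^iD^ku$ is continuous and bounded whenever $i\le j$ and $i+k\ge1$. Then, for $i\le j$ and all $k$, the derivatives $\partial_t^iD^ka[u]$ are bounded and
$$
|\delta_z^2\partial_t^iD^ku|\le C\min\{|z|,|z|^2\}.
$$
Differentiating (7) under the integral gives the same assertion for $j+1$. So $u$ is smooth for $t>0$. In the Lipschitz case the constants on a fixed slab depend only on $j,k,L$, and scaling gives (3).

### Comparison

**Lemma 13.** *Let $g_0,g_1\in C^2(\mathbb R^n)$ satisfy $|Dg_i|+\ell|D^2g_i|\le\Lambda$ for some $\ell>0$. Then $\mathcal Q[g_1]-\mathcal Q[g_0]=\mathcal L(g_1-g_0)$, where*
$$
\mathcal Lw=\int\big(w(x+z)-w(x)-z\cdot Dw(x)\big)\frac{\mathsf k(x,z)}{|z|^{n+\sigma}}\,dz+\mathbf b(x)\cdot Dw ,
$$
*with $C^{-1}\le\mathsf k\le C$, $|\mathbf b|\le C\ell^{-s}$ and $C=C(\Lambda)$. In particular, $|\mathcal Lw|\le C\ell^{-s}$ if $|Dw|\le1$ and $|D^2w|\le1/\ell$.*

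*Proof.* The derivative of $\mathcal Q$ at $g=g_0+\theta(g_1-g_0)$ has this form, with
$$
\mathsf k=2WG'(q_+),\qquad\mathbf b=-\frac HW\,Dg+W\int z\,\frac{G'(q_+)-G'(q_-)}{|z|^{n+\sigma}}\,dz .
$$
Here $W$, $H$ and $q_\pm$ are computed from $g$, and $H=-\int(G(q_+)-G(q_-))|z|^{-n-s}dz$. The bounds follow from $|q_\pm|\le\Lambda$ and $|q_+-q_-|\le C\min\{1,|z|/\ell\}$. Integrate over $\theta\in[0,1]$. ∎

*Proof of Theorem 4(a).* Using supporting lines of $\omega$ and vertical translations, it suffices to treat $\omega(r)=\varepsilon r$ with $\varepsilon>0$. By Lemma 12 and (8),
$$
u-v\le\varepsilon|x|+c_*(2+2L+\varepsilon)t^{1/\sigma}. \tag{9}
$$
This proves the claim when $\varepsilon\ge1$.

Otherwise, fix $T>0$ and $\varepsilon'\in(\varepsilon,1)$, and set
$$
\hat v=v+\varepsilon'\Big(\sqrt{|x|^2+T^{2/\sigma}}+Bt^{1/\sigma}\Big).
$$
Apply Lemma 13 with $\ell=t^{1/\sigma}$, using (3) for $v$. For $0<t\le T$ and $B=B(L)$ large,
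$$
\hat v_t-\mathcal Q[\hat v]\ge\varepsilon'\big(B/\sigma-C(L)\big)t^{-s/\sigma}>0 .
$$
We have $u<\hat v$ at $t=0$. By (9), this also holds for large $|x|$, uniformly in $t\le T$. At a first contact we would have $Du=D\hat v$, and therefore, since $G$ is increasing,
$$
\hat v_t\le u_t=\mathcal Q[u]\le\mathcal Q[\hat v].
$$
This is impossible, so $u<\hat v$ up to time $T$. Take $t=T$ and let $\varepsilon'\downarrow\varepsilon$. The statement for $v-u$ follows by changing signs. ∎

*End of the proof of Theorem 3.* A uniformly continuous $u_0$ is a uniform limit of Lipschitz functions. By Theorem 4(a) with constant $\omega$, every solution with datum $u_0$ is the uniform limit of the corresponding solutions. This gives uniqueness. For $L$-Lipschitz data, comparing $u$ with its translates gives $|Du|\le L$. ∎

## 7. Stability

Throughout this section, $w=u-v$.

*Proof of Theorem 4(b).* By adding a constant to $\omega$, later sent to zero, we may assume $\omega(0)>0$. Concavity gives $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$.

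For $p=(x_0,t_0)$ with $t_0>0$, put
$$
\ell=\tfrac14t_0^{1/\sigma},\qquad\omega_p=\ell^{-1}\omega(|x_0|+\ell),\qquad u^p(x,t)=\ell^{-1}u(x_0+\ell x,t_0+\ell^\sigma t).
$$
Define $v^p$ and $w^p$ in the same way. By (3), the derivatives of positive order of $u^p$ and $v^p$ are bounded in $Q_2$, uniformly in $p$. By part (a),
$$
|w^p(y,t)|\le C(1+|y|)\,\omega_p\qquad(-2^\sigma<t\le0). \tag{10}
$$
By (7) with $\varepsilon=1/5$,
$$
w^p_t-\mathcal I_{a[u^p]}w^p=\mathcal I_{a[u^p]-a[v^p]}v^p+f[u^p]-f[v^p].
$$
Write the differences on the right as integrals of $\theta$-derivatives along $v^p+\theta w^p$. All derivatives of $(1-\chi)\partial_h\Gamma=(1-\chi)K$ are $O((1+|z|)^{-n-\sigma})$. So the right side has $\|\cdot\|_{\beta-1;9/5}$ norm at most
$$
C\|w^p\|_{\beta;2}+C\sup_t\int\frac{|w^p(y,t)|}{(1+|y|)^{n+\sigma}}\,dy\le C\big(\|w^p\|_{\beta;2}+\omega_p\big),
$$
where we used (10) and $\sigma>1$. For every $\beta$ allowed in Lemma 11, we obtain
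$$
\|w^p\|_{\beta+s;1}\le C\big(\|w^p\|_{\beta;2}+\omega_p\big).
$$

Fix $T$, and let $N_\beta=\sup\{\|w^p\|_{\beta;1}/\omega_p:\ t_0\le T\}$. This is finite by (3), (10) and $\omega(0)>0$. Also $N_0\le C$. In the original variables, the cylinder $Q_2$ attached to $p$ is covered by the cylinders $Q_1$ attached to its points $p'$. These have comparable scales and $\omega_{p'}\le C\omega_p$. Hence
$$
N_{\beta+s}\le C(N_\beta+1).
$$
Interpolation gives $N_{\beta+s}\le C$, independently of $T$. Take $\beta>k$ and scale back. ∎

*Proof of Theorem 4(c).* By part (a), $w$ is bounded. Given $\varepsilon>0$, we have $|w(x,0)|\le\varepsilon+\varepsilon|x-x_0|$ whenever $|x_0|$ is large. Part (a), centred at $x_0$, gives $|w(x_0,1)|\le C\varepsilon$. Thus $w(\cdot,1)\to0$ at infinity.

The datum $u_0$ is uniformly continuous, so $u(\cdot,\frac12)$ is Lipschitz. By (3) and Lemma 13, $w_t=\mathcal L_tw$ for $t\ge1$, where
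$$
C_3^{-1}\le\mathsf k\le C_3,\qquad|\mathbf b|\le C_3t^{-s/\sigma}.
$$
We construct a decaying supersolution of this linear equation.

Let $\psi$ be smooth and radial, equal to $1$ on $B_1$ and to $1/|y|$ for $|y|\ge2$, with negative radial derivative for $|y|>1$. Set
$$
\mathcal M\psi(y)=\sup_{C_3^{-1}\le\mathsf k\le C_3}\int\big(\psi(y+z)-\psi(y)-z\cdot D\psi(y)\big)\frac{\mathsf k(z)}{|z|^{n+\sigma}}\,dz .
$$
The bracket is bounded in absolute value by $C\psi(y)\min\{|z|,|z|^2\}$. So $\mathcal M\psi$ is continuous and $\mathcal M\psi\le C\psi$. It is also negative on $\overline B_1$. Hence there are $c,d>0$ such that
$$
\mathcal M\psi\le-c\ \text{ in }B_{1+d},\qquad|y||D\psi|\ge c\psi\ \text{ outside }B_{1+d}.
$$
Let $\Psi(x,t)=t^{-\gamma}\psi(y)$ with $y=x/(Rt^{1/\sigma})$. If $R\ge2\sigma C_3$, then, since $D\psi=0$ on $B_1$,
$$
t^{1+\gamma}(\Psi_t-\mathcal L_t\Psi)\ge-\gamma\psi+\frac{|y||D\psi|}{2\sigma}-R^{-\sigma}\mathcal M\psi .
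$$
The right side is nonnegative if we choose first $R$ large and then $\gamma>0$ small.

Given $\varepsilon>0$, choose $A_\varepsilon$ with $|w(\cdot,1)|\le\varepsilon+A_\varepsilon\Psi(\cdot,1)$. For $C$ large and any $\varepsilon'>0$, the function
$$
\varepsilon+A_\varepsilon\Psi+\varepsilon'\big(\sqrt{1+|x|^2}+Ct\big)
$$
is a strict supersolution for $t\ge1$, and it tends to infinity with $|x|$. So $\pm w$ cannot touch it from below. Letting $\varepsilon'\to0$ gives
$$
\|w(\cdot,t)\|_\infty\le\varepsilon+A_\varepsilon t^{-\gamma}.
$$
This proves the case $k=0$. For $k\ge1$, apply part (b) from time $t/2$, with $\omega\equiv\|w(\cdot,t/2)\|_\infty$. ∎

## 8. Expanders and shrinkers

*Proof of Theorem 1.* Put $\lambda=e^\tau$ and $t_\lambda=(1-\lambda^{-\sigma})/\sigma$, so that $\tilde u(\cdot,\tau)=u_\lambda(\cdot,t_\lambda)$. By uniqueness, $\bar u_\lambda=\bar u$. By (3),
$$
\|D^k(\bar u(\cdot,t_\lambda)-U)\|_\infty\le C_k\lambda^{-\sigma}\qquad(\tau\ge1). \tag{11}
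$$

(a) For each $\varepsilon>0$ there is $A_\varepsilon$ with $|u_0-\bar u_0|\le A_\varepsilon+\varepsilon|x|$. Theorem 4(a) gives
$$
|u_\lambda-\bar u|\le A_\varepsilon/\lambda+\varepsilon(|x|+Ct^{1/\sigma}).
$$
So $u_\lambda\to\bar u$ locally uniformly. By Theorem 2(b) and interpolation, all spatial derivatives converge locally uniformly for $t>0$. Now use (11).

(b) There is $L$ with $|u_0(x)-u_0(x')|\le1+L|x-x'|$. Hence $g_\lambda=u_\lambda(\cdot,0)$ satisfies
$$
|g_\lambda(x)-g_\lambda(x')|\le\lambda^{-1}+L|x-x'|. \tag{12}
$$
Lemma 12 then gives $|\tilde u(\cdot,\tau)-g_\lambda|\le C$. Let $U_\infty$ be the pointwise limit of $\tilde u$. Since $g_{R\lambda}(x)=g_\lambda(Rx)/R$, we get
$$
\limsup_{\lambda\to\infty}\big|g_\lambda(x)-U_\infty(Rx)/R\big|\le C/R\qquad\text{for every }R>0 .
$$
So $g_\lambda(x)$ has a limit $\bar u_0(x)$, which is $1$-homogeneous. By (12), $\bar u_0$ is Lipschitz and the convergence is uniform on the unit sphere. This means that $u_0-\bar u_0=o(|x|)$.

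(c) For $\lambda\ge1$, (2) gives
$$
|u_\lambda(\cdot,0)-\bar u_0|\le\omega(|x|),\qquad\omega(r)=A\lambda^{-\delta}(1+r)^{1-\delta}.
$$
The estimate follows from Theorem 4(a) and (b), together with (11).

For optimality, take $u_0=\bar u_0+(1+|x|)^{1-\delta}$. If $\delta=1$, then $u=\bar u+1$, and (11) shows that the rate is exactly $e^{-\tau}$. If $\delta<1$, then for every $x_0$,
$$
\bar u_0(x)+(1+|x_0|)^{1-\delta}-u_0(x)\le|x-x_0|^{1-\delta}.
$$
Theorem 4(a), centred at $x_0$, yields
$$
u(x_0,t)-\bar u(x_0,t)\ge|x_0|^{1-\delta}-(Ct^{1/\sigma})^{1-\delta}.
$$
Take $x_0=\lambda y$ with $|y|=2C$, and $t=\lambda^\sigma t_\lambda\le\lambda^\sigma$. By (11), $\tilde u(y,\tau)-U(y)\ge ce^{-\delta\tau}$ for large $\tau$. ∎

*Proof of Corollary 5.* Let $u$ be the self-similar solution. Lemma 12, applied from time $-1$, bounds $u$ on $\overline B_1\times[-1,0)$. Hence $|V(y)|\le C(1+|y|)$, and so
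$$
|u(x,t)|\le C(|x|+|t|^{1/\sigma}).
$$
For $R\ge1$, apply Theorem 2(b) on $B_R\times(-1-R^\sigma,-1]$. It gives $|D^2V|\le C/R$ in $B_{R/2}$. Letting $R\to\infty$ shows that $V$ is affine. Then $u_t=0$, which forces $V(0)=0$. ∎
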